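# The Worst-Case Number of Iterations for Datalog°

Claude

*Autonomous unpublished manuscript*

## Abstract

Datalog° evaluates recursive rules over a semiring, and running a program amounts to iterating a polynomial map until it reaches a fixpoint. For a commutative $p$-stable semiring and $n$ output tuples, Frisk et al. recently bounded the number of iterations by $(2p+2)n$. They suggested that the true value is the known lower bound of about $(p+1)n$.

We show that the worst case is $(p+2+o(1))n$ as $p$ and $n$ grow, for both linear and nonlinear programs. The bound $(p+1)n$ fails for every $p\ge4$ and $n\ge2$. It is, however, the exact answer when addition is idempotent, and when $p\le1$. We also improve on $(2p+2)n$ for every individual value of $p$.

## 1 Introduction

### 1.1 Datalog° and polynomial equations

Many recursive computations, such as reachability and shortest paths, differ only in the operations used to combine partial results. The language Datalog° of Abo Khamis et al. [1] treats them uniformly by taking these operations from a semiring $S$. Grounding a program gives a system $\mathbf X=f(\mathbf X)$, where $f:S^n\to S^n$ is a polynomial map with one variable for each output tuple. The program is *linear* if $f$ has degree at most one.

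Iterative evaluation computes $0,f(0),f^2(0),\dots$, and it *converges in $q$ iterations* if $f^q(0)=f^{q+1}(0)$. The standard hypothesis ensuring convergence is that $S$ is *$p$-stable*:
$$u^{(p)}=u^{(p+1)}\quad\text{for all }u\in S,\qquad\text{where } u^{(p)}=1+u+\dots+u^p.$$
Let $\tau(p,n)$ be the least $q$ such that every system with $n$ variables over every commutative $p$-stable semiring converges in $q$ iterations.

### 1.2 Previous Results

The first general bounds on $\tau(p,n)$ were exponential in $n$, except for the bound $n$ when $p=0$ [1]. Im, Moseley, Ngo and Pruhs obtained $O((p+1)n^3)$ for linear programs [5], and a polynomial bound depending also on the input size for general programs [6]. The best bounds we know of are those of Frisk et al. [4], namely $(2p+1)n$ for linear programs and $(2p+2)n$ in general.

The best known lower bound is $(p+1)n$ [1]. It is usually quoted as $(p+1)n-1$, which counts matrix powers rather than applications of $f$. Frisk et al. suggest in their conclusion that this lower bound is exact.

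### 1.3 Our Contributions

Our **first contribution** confirms that suggestion in two cases.

**Theorem 1.** *Let $S$ be commutative and $p$-stable. If $1+1=1$ in $S$, or if $p\le1$, then every system with $n$ variables over $S$ converges in $(p+1)n$ iterations. For all $p$ and $n$, some linear system over an idempotent $p$-stable semiring needs this many.*

Our **second contribution** is a pair of upper bounds for arbitrary commutative $p$-stable semirings. Put $\kappa=2$ for $p=2$. For $p\ge3$, let $\kappa$ be the least integer with $\kappa!>p$. Then $2\le\kappa\le p$ and $\kappa=O(\log p/\log\log p)$.

**Theorem 2.** *For $p\ge2$ we have $\tau(p,n)\le(p+\kappa+1)n$. Linear systems converge in $(p+\kappa)n$ iterations.*

**Theorem 3.** *Let $p\ge2000$ and $h=2\lceil\log_2(p+1)\rceil+2$. Then*
$$\tau(p,n)\le(p+2)n+10h^2\left\lfloor 4n/\sqrt p\right\rfloor .$$

We have not optimized the constants in Theorem 3. For moderate $p$ and large $n$, Theorem 2 is the better bound.

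Our **third contribution** is a lower bound showing that the constant $2$ in Theorem 3 is optimal. It refutes the suggested bound in general.

**Theorem 4.** *For all $p\ge4$ and $n\ge2$, some linear system over a commutative $p$-stable semiring needs at least $(p+2)n-\lceil n/\lfloor p/2\rfloor\rceil$ iterations. This exceeds $(p+1)n$.*

Together these results give, uniformly in $p\ge4$ and $n\ge2$,
$$(p+2)n-1-O\!\left(\frac np\right)\ \le\ \tau(p,n)\ \le\ (p+2)n+O\!\left(\frac{n\log^2p}{\sqrt p}\right).$$
If $p\ge2000$ and $p>16n^2$, then $\tau(p,n)$ is either $(p+2)n-1$ or $(p+2)n$.

Our proofs use derivation tree analysis in the sense of Esparza, Kiefer and Luttenberger [3]. From [4] we take the Squeeze and Parallel Absorption Lemmas, and the idea of moving wedges onto one path to reduce to walks. Wedges and path-loop decompositions were applied to this problem in [5, 6]. Luttenberger and Schlund [7], studying Newton's method, used the fact that many trees with the same commutative yield saturate a coefficient. Counting such trees is central here too, and a shortage of them is what makes Theorem 4 possible.

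### 1.4 Paper Organization

Section 2 sets up notation, and Section 3 develops the absorption tools. Section 4 proves Theorems 1 and 2, Section 5 proves Theorem 3, and Section 6 proves Theorem 4. The appendix proves two known lemmas that we use.

## 2 Preliminaries

### 2.1 Semirings

Throughout, $S$ is commutative and $p$-stable. Write $a\preceq b$ if $b=a+c$ for some $c$, and say that $b$ *absorbs* $a$ if $a+b=b$.

**Lemma 5** ([4]).

1. *$(p+1)a=(p+2)a$ for all $a$.*
2. *If $b$ absorbs $a$, $a'\preceq a$ and $b\preceq b'$, then $b'$ absorbs $a'$.*
3. *$(u_1+\dots+u_r)^{(p)}$ absorbs every product of more than $p$ of the $u_i$.*

Here and below, a product or sequence of elements from a list may use an element more than once.

### 2.2 Derivation trees

We call the variables *labels*. A monomial $aY_1\cdots Y_k$ in the equation for $X$ is a *rule* with head $X$, coefficient $a$, and $k$ ordered *slots* labelled $Y_1,\dots,Y_k$. In a (derivation) *tree*, each node carries a rule and is labelled by its head. Each slot is filled by a child with the slot's label.

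The *content* of a tree $T$ is the formal commutative product of its rules. When we multiply trees or parts of trees, we mean the product of their contents. The *yield* $Z(T)$ is the product of the coefficients, and it depends only on the content.

Paths in trees run from the root to a leaf. The *depth* of $T$ is the largest number of nodes on a path. By induction on $q$, the $X$-coordinate of $f^q(0)$ is the sum of the yields of all trees with root label $X$ and depth at most $q$.

Let $\nu_X(T)$ be the largest number of nodes labelled $X$ on one path. The *nesting* of $T$ is $\nu(T)=\max_X\nu_X(T)$. The depth of $T$ is at most $n\,\nu(T)$.

The *graph* of a multiset of rules has an arc from the head of each rule to the label of each of its slots. A *loop* is a simple directed cycle.

**Lemma 6** (Esparza [2]). *Let $M$ be a multiset of rules and $O$ a multiset of labelled open slots. Suppose that, for every $X$, the number of rules in $M$ with head $X$ equals the total number of slots labelled $X$ in $O$ and $M$. Suppose also that every head in $M$ is reachable from a label of $O$ in the graph of $M$. Then $M$ can be arranged into trees that fill $O$.*

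### 2.3 Wedges and atoms

A *wedge at $X$* is a tree with root label $X$ in which one slot labelled $X$ is left open. Its *spine* runs from the root to the node owning that slot. The subtrees hanging off the spine are its *side subtrees*. The wedge is *primitive* if $X$ occurs only once on its spine.

If $x$ is a proper ancestor of $x'$ and they have the same label, then the subtree at $x$ minus the subtree at $x'$ is a wedge, and it can be deleted. Conversely, a wedge at $X$ can be *inserted at* a node $z$ labelled $X$: it takes the place of the subtree at $z$, which moves into the open slot. A sequence $\sigma$ of wedges at $X$ can be stacked above a tree $t$ with root label $X$. We write $\sigma[t]$ for the result.

Cutting a wedge at a spine node and exchanging the two parts *rotates* it into a wedge at that node's label. Rotation preserves the content, the spine nodes and the side subtrees.

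An *atom* is a wedge whose spine labels are distinct and whose side subtrees have nesting one. It *passes through* the labels on its spine. We rotate atoms as needed when inserting them. Two facts follow from the definition.

- Every wedge of a tree contains an atom, namely any smallest wedge inside it.
- Inserting an atom into a wedge produces a wedge that is not an atom.

### 2.4 Proving convergence with absorption

Fix a root label $R$ and a finite set $\mathcal F$ of trees with that root label. Put $F=\sum_{T\in\mathcal F}Z(T)$. A tree or content is *absorbed* if $F$ absorbs its yield. A tree with root label $R$ is *covered* if it belongs to $\mathcal F$ or is absorbed. Then:

- the yields of distinct covered trees sum to an element $\preceq F$;
- a content shared by $p+1$ distinct covered trees is absorbed, by Lemma 5.

If $\mathcal F$ consists of trees of depth at most $q$ and every tree is covered, then the $R$-coordinate equals $F$ from iteration $q$ onward. All our upper bounds are proved in this way.

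## 3 Absorption with Multiplicities

The expansion of $(u_1+\dots+u_r)^{(p)}$ has multinomial coefficients. To use Lemma 5(3), we must supply that many *distinct* trees.

**Lemma 7 (Stacking).** *Let $\sigma\ne\sigma'$ be sequences of primitive wedges at $X$. Then $\sigma[t]\ne\sigma'[t]$ in each of the following cases.*

1. *$\sigma'$ is a permutation of $\sigma$.*
2. *Distinct wedges in the two sequences have distinct contents, and no side subtree has two nodes labelled $X$ on one path.*

*Proof.* Suppose the trees are equal, and cancel the common prefix of the sequences. By size, neither remainder is empty. Write the remainders as $u\alpha$ and $v\beta$ with $u\ne v$.

Since $u$ and $v$ are primitive, their open slots occupy equal or incomparable positions in the common tree. Equal positions would give $u=v$. Hence $\beta[t]$ lies in a side subtree of $u$, and $\alpha[t]$ lies in a side subtree of $v$.

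In case 1, $\beta$ contains $u$, which is impossible by size. In case 2, $\alpha$ and $\beta$ must be empty, so $u$ and $v$ have the same content, a contradiction. ∎

**Lemma 8 (Local Absorption).** *Let $z$ be a node of $T$ labelled $X$. Let $u_1,\dots,u_{p+1}$ be primitive wedges at $X$ whose side subtrees do not repeat $X$ on a path. Suppose that stacking any sequence of at most $p$ of them at $z$ gives a covered tree. Then $Tu_1\cdots u_{p+1}$ is absorbed.*

*Proof.* Keep one wedge of each content, and let $u$ be the sum of their yields. By Lemma 7(2), distinct sequences of these wedges give distinct trees. Thus $Z(T)u^{(p)}\preceq F$, and Lemma 5 applies. ∎

When the wedges have no common label, the multiplicities must come from elsewhere. Put $\rho=p+1$, except that $\rho=2$ when $p=2$. For $p\ge2$ we have $\kappa!\ge\rho$.

**Lemma 9 (Global Absorption).** *Let $m,u_1,\dots,u_{p+1}$ be nonempty contents. Suppose that each product of $m$ with at most $p$ of the $u_i$ is absorbed or is the content of $\rho$ distinct covered trees. Then $mu_1\cdots u_{p+1}$ is absorbed.*

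*Proof.* Let $u$ be the formal sum of the distinct $u_i$. Capping the coefficients of $mu^{(p)}$ at $p+1$ does not change its value in $S$. If $\rho=p+1$, this value is therefore $\preceq F$, and Lemma 5 applies.

If $p=2$, the same argument works provided all coefficients of $u^{(2)}$ are at most $2$. This fails only if the three $u_i$ are distinct and, after renumbering, $u_1u_2$ equals $u_3$ or $u_3^2$. Then $u_1u_2u_3$ equals $u_1^2u_2^2$ or $u_3^3$, and we use $u=u_1+u_2$ or $u=u_3$, respectively. ∎

A *scheme* $(w,\Gamma)$ consists of a tree $w$ with root label $R$ and a multiset $\Gamma$ of atoms, each passing through some label of $w$. Its content is $w\Gamma$. We order schemes lexicographically by the number of nodes of $w$ and then by $|\Gamma|$.

An *assembly* is obtained by inserting the atoms one at a time, each at a node of $w$ or at a spine node of an earlier atom. It is *plain* if all insertions are at nodes of $w$.

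Let $\deg_\Gamma(X)$ be the number of atoms through $X$, and define
$$\operatorname{load}(X)=\nu_X(w)+\deg_\Gamma(X).$$
A path in an assembly $T$ consists of nodes from one path of $w$, spine nodes, and nodes from at most one side subtree of an atom. Therefore
$$\nu_X(T)\le\operatorname{load}(X)+1. \tag{1}$$
In a linear system there are no side subtrees, and the $+1$ can be dropped.

Fix an order on $\Gamma$. The *first-contact assembly* $A(w,\Gamma)$ inserts each atom at the first node of $w$, in preorder, whose label the atom passes through. Atoms at the same node are stacked in the fixed order.

**Lemma 10.** *For fixed $\Gamma$, the map $w\mapsto A(w,\Gamma)$ is injective.*

*Proof.* Find the first node of $A(w,\Gamma)$, in preorder, whose label $X$ lies on the spine of some atom of $\Gamma$. This node is the top of the stack of all atoms through $X$. Delete that stack and continue by induction on $|\Gamma|$. ∎

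## 4 Upper Bounds from Minimal Schemes

In a scheme $(w,\Gamma)$, an atom $\gamma\in\Gamma$ *needs* a wedge $e$ of $w$ if $e$ contains every node of $w$ whose label $\gamma$ passes through. Disjoint wedges cannot be needed by the same atom.

If no atom needs $e$, we can delete an atom $\beta$ inside $e$ from $w$ and add it to $\Gamma$. The root label of $\beta$ remains in the tree, so the result is a smaller scheme with the same content. We call this *extraction from $e$*.

### 4.1 Idempotent semirings

*Proof of Theorem 1.* Let $\mathcal F$ consist of the trees of nesting at most $p+1$.

Suppose first that $1+1=1$, so that every tree in $\mathcal F$ is absorbed. If some tree is not absorbed, choose a smallest scheme $(w,\Gamma)$ with unabsorbed content. Lemma 9 gives $|\Gamma|\le p$. No extraction is possible, so every wedge of $w$ is needed. We obtain a contradiction by showing that $A(w,\Gamma)\in\mathcal F$.

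Fix a path $\pi$ of this assembly and a label $Y$. Let $k$ be the number of nodes of $w$ on $\pi$ labelled $Y$. If $k=0$, then $Y$ occurs at most $|\Gamma|+1\le p+1$ times on $\pi$.

If $k\ge1$, the $k-1$ wedges between these nodes are needed by $k-1$ distinct atoms. None of them passes through $Y$, since the lowest of the $k$ nodes lies outside the wedges. So $w$ and the spines contribute at most $k+p-(k-1)=p+1$ occurrences of $Y$.

There can be one further occurrence if $\pi$ ends in a side subtree of an atom $\gamma$, inserted at a node $x$. In that case the $k$ nodes are proper ancestors of $x$. By the first-contact rule, $\gamma$ does not pass through $Y$. Moreover, $x$ lies outside the $k-1$ wedges, so $\gamma$ needs none of them. Thus $k$ atoms avoid $Y$, and the total is at most $k+(p-k)+1=p+1$.

Next let $p\le1$. A $0$-stable semiring is idempotent, so assume $p=1$. A smallest uncovered tree has two consecutive wedges $u,v$ at the same label. Deleting one or both gives covered trees with contents $wu$, $wv$ and $w$. If $u$ and $v$ have different contents, these three trees are distinct and their sum absorbs $wuv$. Otherwise the two trees $w$ and $wu$ suffice. Either way we have a contradiction.

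For tightness, take the semiring $\{-\infty,0,\dots,p\}$ from [4], whose sum is maximum and whose product is addition capped at $p$. It is idempotent and $p$-stable. Let $u$ be the integer $1$. In semiring notation, consider $X_i=X_{i+1}$ for $i<n$ and $X_n=1+uX_1$. The value of $X_1$ changes at iteration $(p+1)n$, when the term $u^p$ first appears. ∎

### 4.2 General semirings

**Lemma 11.** *Let $p\ge2$, and let $\mathcal F$ contain all trees of nesting at most $p+2$. If some tree is uncovered, there is a scheme $(w,\Gamma)$ with the following properties.*

1. *One of its plain assemblies is uncovered, while every assembly of every smaller scheme is covered.*
2. *Every label $X$ has $\deg_\Gamma(X)\le p+1$ and $\operatorname{load}(X)\le p+\kappa$.*
3. *$\nu(w)\le\kappa+1$ and $|\Gamma|\le2p$.*

*Proof.* Call a scheme *tall* if some load is at least $p+2$. An uncovered tree with no atoms is a tall scheme with unabsorbed content. Let $(w,\Gamma)$ be a smallest such scheme. Every smaller scheme is absorbed or is not tall, so by (1) all its assemblies are covered.

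*Step 1: degrees.* We claim that $\deg_\Gamma(X)\le p$ if $X$ occurs in $w$, and $\deg_\Gamma(X)\le p+1$ otherwise. If not, remove $p+1$ atoms through $X$ and assemble the rest. The label $X$ still occurs in $w$ or on a spine. Stacking at most $p$ of the removed atoms there gives an assembly of a smaller scheme. By Lemma 8, $w\Gamma$ is absorbed, a contradiction.

*Step 2: needed wedges.* Let $Y$ be any label of load at least $p+2$. Put $k=\nu_Y(w)$ and $j=\deg_\Gamma(Y)$. By Step 1, $k\ge2$ and $j\le p$. Choose $k$ nodes labelled $Y$ on one path, and let $z$ be the lowest.

Every wedge of $w$ not containing $z$ is needed. Otherwise, extract an atom $\beta$ from it. Any ancestor of $z$ that belongs to $\beta$ lies on the spine of $\beta$. So the load of $Y$ does not decrease, and we get a smaller tall scheme with the same content.

In particular, the $k-1$ wedges between the chosen nodes are needed by distinct atoms that avoid $Y$. Hence $|\Gamma|\ge j+k-1\ge p+1$.

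*Step 3: nesting.* Suppose that, among the wedges between consecutive occurrences of one label on one path of $w$, there are $\kappa$ needed ones. Each contains a label occurring nowhere else in $w$, so they are pairwise distinct. By Lemma 7(1), permuting them gives $\kappa!\ge\rho$ distinct trees $w_i$ with the content of $w$.

Choose $p+1$ atoms of $\Gamma$, and let $\Gamma'$ result from replacing them by any at most $p$ of them. The trees $A(w_i,\Gamma')$ are distinct by Lemma 10, and they are covered by minimality. By Lemma 9, $w\Gamma$ is absorbed, a contradiction.

It follows that $k\le\kappa$, which proves (2). At most one wedge of any stack contains $z$, so also $\nu(w)\le\kappa+1$.

*Step 4: an uncovered assembly.* Insert the atoms that avoid $Y$ at nodes of $w$. Each of the $k-1$ wedges from Step 2 receives an atom, so it becomes a primitive wedge that is not an atom. Interleave these wedges with the $j$ atoms through $Y$, keeping the order within both lists.

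We have $j\ge p+2-\kappa\ge1$. By Lemma 7(1), the interleavings give
$$\binom{j+k-1}{j}\ge j+k-1\ge p+1$$
distinct plain assemblies. Their common content is unabsorbed, so one of them is uncovered.

*Step 5: the number of atoms.* Suppose that $p+1$ atoms avoid $Y$. Replacing them by at most $p$ of them gives a smaller tall scheme, which is absorbed. Lemma 9 again gives a contradiction. Hence $|\Gamma|\le j+p\le2p$. ∎

By (1) and parts 1 and 2 of the lemma, we obtain the following statement, which implies Theorem 2.

**Corollary 12.** *Let $p\ge2$. If $\mathcal F$ consists of the trees of nesting at most $p+\kappa+1$, then every tree is covered. For linear systems, nesting at most $p+\kappa$ suffices.*

## 5 The Sharp Upper Bound

This section proves Theorem 3. Let $p\ge2000$, and set
$$s=\lceil\sqrt{2p}\,\rceil,\quad \ell=\lceil\log_2(p+1)\rceil,\quad h=2\ell+2,\quad d=\lfloor4n/\sqrt p\rfloor,\quad q=(p+2)n+10h^2d.$$
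In this range, $s+2\kappa+8\le2\sqrt p$ and $d<n/4$.

Let $\mathcal F$ consist of the trees of depth at most $q$, and suppose for a contradiction that some tree is uncovered. We first find an uncovered tree with few more than $p$ atoms. Since it is deep, many of its atoms pass through almost all labels. We then rearrange it along a single walk and use one such atom to hold that walk together.

### 5.1 An uncovered tree with few atoms

**Lemma 13.** *Some scheme $(w',\Gamma')$ with $\nu(w')\le2\kappa+6$ and $|\Gamma'|\le p+s+2$ has an uncovered plain assembly.*

*Proof.* Take $(w,\Gamma)$ and its uncovered plain assembly from Lemma 11. Some path $\pi$ of this assembly contains a label $Y$ at least $p+3$ times. If $\pi$ ends inside an atom, move that atom into $w$, at the place where it was inserted. Call the resulting scheme $(w^+,\Gamma^-)$. Then $\nu(w^+)\le\kappa+3$.

Let $r$ be the number of nodes of $w^+$ on $\pi$ labelled $Y$, and let $j=\deg_{\Gamma^-}(Y)$. Then $r+j\ge p+3$, so $r\ge2$ and $j\ge p-\kappa\ge3s$.

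Form a plain assembly $T'$ of $(w^+,\Gamma^-)$ in which all $j$ atoms through $Y$ are inserted at the lowest of these $r$ nodes. Let $e_1,\dots,e_{r-1}$ be the wedges of $w^+$ between the $r$ nodes, together with any other atoms inserted in them. The $e_i$ and the $j$ atoms form a stack of at least $p+2$ primitive wedges at $Y$.

**First case: $p+1$ wedges of the stack are equal**, say to $u$. Let $j_0$ of these $p+1$ wedges be among the $j$ atoms, so that $j_0\ge p-\kappa-1$. For $1\le i\le p+1$, choose a tree $T_i$ with content $w\Gamma/u^i$ as follows.

- For $i\le j_0$, remove $i$ of those atoms from $\Gamma$ and assemble the rest on $w$. This tree is covered by Lemma 11(1).
- For $i>j_0$, delete from $T'$ those $j_0$ atoms and $i-j_0$ of the other copies of $u$.

The $T_i$ are distinct, and their yields sum to $Z(T_{p+1})Z(u)^{(p)}$, which absorbs $Z(w\Gamma)$. So some $T_i$ with $i>j_0$ is uncovered. It is a plain assembly of at most $2p-j_0\le p+\kappa+1$ atoms on a tree of nesting at most $\kappa+3$, as required.

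**Second case: no $p+1$ wedges of the stack are equal.** We choose two members $G_1$ of the stack, and $s$ of the $j$ atoms $G_2$, so that no member of $G_1$ equals a member of $G_2$.

If some wedge occurs $s$ times among the $j$ atoms, let $G_2$ consist of $s$ copies of it. At least two members of the stack differ from it, and we take two of them as $G_1$. Otherwise take any two of the $j$ atoms as $G_1$. At least $j-2s\ge s$ atoms differ from both.

Let $\Gamma_0$ consist of those of the $j$ atoms that lie in $G_1\cup G_2$, together with one inserted atom from each $e_i\in G_1$ that has one. Then $|\Gamma_0|\le s+2$.

Let $\Delta$ be any multiset of atoms passing through labels of $w^+$. Assemble $(w^+,\Gamma_0+\Delta)$ in the same manner as $T'$, placing $\Gamma_0$ as before. Each member of $G_1$ is now either unchanged or not an atom, so it still differs from all members of $G_2$. By Lemma 7(1), permuting $G_1\cup G_2$ gives at least $\binom{s+2}{2}\ge p+1$ distinct trees.

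Each of these is a plain assembly on a tree obtained from $w^+$ by permuting one stack. The nodes on a path of such a tree lie on at most two paths of $w^+$, so its nesting is at most $2\kappa+6$.

Finally, choose $\Delta$ of least size such that $w^+\Gamma_0\Delta$ is unabsorbed. One exists, since $w^+\Gamma^-$ is unabsorbed. Lemma 9 gives $|\Delta|\le p$, and one of the $p+1$ trees just constructed is uncovered. ∎

### 5.2 Reduction to walks

Let $T$ be the uncovered tree of Lemma 13. A node of $T$ together with one of its slots defines an *arc* from the node's label to the slot's label. A loop is *long* if it misses at most $d$ of the $n$ labels. Two walks *meet* if they share a label.

**Lemma 14.** *There are a simple path $Q$ from $R$ with exactly $d$ arcs, and $p+2$ loops through a common label, such that one of the loops is long and all the arcs come from distinct nodes of $T$.*

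*Proof.* Take a path $\pi$ of $T$ with more than $q$ nodes. It defines a walk with at least $q$ arcs. Each atom whose open slot $\pi$ passes through contributes a loop. Outside these loops, each label occurs on $\pi$ at most $2\kappa+8$ times. Summed over the loops, the number of missed labels is therefore at most
$$(p+s+2)n-q+(2\kappa+8)n\le2\sqrt p\,n.$$
A loop that is not long misses more than $4n/\sqrt p$ labels, so there are at most $p/2$ such loops. Thus each label occurs at most $p/2+2\kappa+8\le p$ times on $\pi$ outside the long loops. In particular, a long loop exists.

Using arcs of the walk, take a shortest path from $R$ to the union of the long loops. Continue for $d$ arcs along a long loop that it reaches, and let $Q$ consist of the first $d$ arcs of the result.

Set aside $Q$ and all the *other* long loops. The remaining arcs decompose into a simple path and loops, and at most $p+1$ of these loops pass through any label. Together with the long loops set aside, the loops have at least $q-d-(n-1)>(p+1)n$ arcs. So some label lies on $p+2$ of them, and one of these must be long. ∎

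Let $\mathcal C$ be this multiset of $p+2$ loops, and let $U$ be the set of labels on $Q$ and $\mathcal C$. Since $Q$ has $d+1$ labels, it meets every long loop, so $Q+\mathcal C$ is connected.

As long as the unused nodes of $T$ supply a loop meeting $U$, add it to $\mathcal C$ and update $U$. At the end, put $N=|U|$, so that $N\ge n-d$. Let $H$ be the graph of the rules of the unused nodes. No loop of $H$ meets $U$.

Let $R'$ be the last label of $Q$. Declare open all slots of used nodes that are not part of their arcs, and add one more open slot labelled $R'$.

**Lemma 15.** *The unused nodes can be arranged into trees filling these open slots.*

*Proof.* We verify the hypotheses of Lemma 6. In $T$, the number of nodes labelled $X$ minus the number of slots labelled $X$ is $[X=R]$. In $Q+\mathcal C$, the out-degree minus the in-degree of $X$ is $[X=R]-[X=R']$. Subtracting gives the counting condition.

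Let $D$ be the set of labels of unused nodes that are not reachable in $H$ from an open slot. By the counting condition, each label in $D$ has an incoming arc of $H$, and every such arc starts in $D$.

If $D$ is nonempty, take a strong component $D_0$ of $H[D]$ with no incoming arc from another component. Every label of $D_0$ lies on a loop of $H$, so $D_0\cap U=\emptyset$. Hence every slot of $T$ with a label in $D_0$ belongs to a node with a label in $D_0$. Since $R\notin D_0$, a topmost node of $T$ with a label in $D_0$ gives a contradiction. ∎

Call a tree *pendant* if it uses only rules of unused nodes. A path in a pendant tree contains each label of $U$ at most once.

Attach the trees of Lemma 15. Each arc of $Q+\mathcal C$ becomes a node with one open slot and with pendant trees in its other slots. We identify arcs that become identical. Every walk $W$ from $R$ to $R'$ on these arcs, with repetition allowed, now defines a tree $T(W)$: compose the arcs in order and finish with the tree assigned to the extra slot.

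A *route* is a multiset of arcs that can be ordered into such a walk. By Euler's theorem, the sum of $Q$ and a multiset of loops is a route exactly when it is connected. All orderings of a route give trees with the same content, and $Q+\mathcal C$ has the content of $T$.

Distinct orderings of a route give distinct trees. Indeed, suppose two orderings give the same tree and first differ at arcs $e\ne e'$. Then $e$ and $e'$ have the same rule but different open slots. The rest of the second walk, which contains $e$, must then lie inside a pendant tree of $e$. This is impossible by size.

Call a route *good* if $T(W)$ is covered for all its orderings $W$, and *bad* otherwise.

**Lemma 16.** *Every route with at most $(p+1)N+9h^2d$ arcs is good.*

*Proof.* We prove that $T(W)$ is covered even if its attached trees are replaced by arbitrary pendant trees. Use induction on the number of attached trees of nesting greater than $p+\kappa+1$. If there are none, the depth is at most
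$$(p+1)N+9h^2d+N+(p+\kappa+1)(n-N)\le(p+2)n+9h^2d+\kappa d\le q.$$

Otherwise choose one such attached tree, and apply Corollary 12 to the system formed by the rules of the unused nodes. The chosen tree is absorbed by a sum of distinct pendant trees of nesting at most $p+\kappa+1$. Substituting them for it gives distinct trees, which are covered by induction. Their sum absorbs the original tree. ∎

### 5.3 Analysis of routes

Let $B$ be a route, and let $u_1,\dots,u_{p+1}$ be closed walks meeting it. Suppose that adding any at most $p$ of the $u_i$ to $B$ gives a good route. Then the content of $B+u_1+\dots+u_{p+1}$ is absorbed under either of the following conditions.

- **(L)** Some label of $B$ is visited exactly once by every $u_i$.
- **(G)** $B$ has at least $p+1$ orderings.

Case (L) is Lemma 8. Case (G) follows from Lemma 9, because inserting a fixed closed walk at the first visit to a fixed label is injective on orderings.

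We also use the following way to *grow pieces*. Suppose a route is the sum of a route $B$, loops $c_1,\dots,c_r$ meeting $B$, and further loops. Start with pieces $u_i=c_i$. Take the further loops in an order that keeps the union connected. Add each to $B$ if it meets $B$, and otherwise to a piece that it meets. Every piece is then a closed walk. No loop added to a piece passes through a label of the original $B$.

For a multiset $\mathcal A$ of loops, $\deg_{\mathcal A}(v)$ is the number of its loops through $v$. For a loop or path $c$, $|c|$ is its number of labels.

**Lemma 17.** *Let $Q+y+\mathcal D$ be a bad route, where $y$ is a loop meeting $Q$ and $\mathcal D$ is a multiset of loops. Suppose that the loops of $\mathcal D$ that miss $y$ cover at most $d$ labels in total. Then there is a bad route $Q+y+\mathcal A+\mathcal I$, where $\mathcal A$ and $\mathcal I$ consist of copies of loops of $\mathcal D$ that meet and miss $y$, respectively, such that:*

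1. *$\deg_{y+\mathcal A}(v)\le p+1$ for all $v$;*
2. *$\deg_{\mathcal I}(v)\le p+h$ for all $v$;*
3. *$1+|\mathcal A|\le p+h$.*

*Proof.* Choose a bad route of this form with $(|\mathcal A|,|\mathcal I|)$ lexicographically least. Its content is unabsorbed.

(1) Suppose the bound fails at $v$. We can remove $p+1$ loops of $\mathcal A$ through $v$ so that the rest $B$ of $Q+y+\mathcal A$ still visits $v$. Grow pieces from the removed loops using $\mathcal I$. Each piece has one loop of $\mathcal A$ and visits $v$ once. Using at most $p$ pieces reduces $|\mathcal A|$, so (L) gives a contradiction.

(2) Suppose that $\deg_{\mathcal I}(v)\ge p+2\ell+2$. Start with $B=Q+y+\mathcal A$ and add loops of $\mathcal I$, keeping $B$ connected, until it visits $v$. This uses at most one loop through $v$. Grow pieces from $p+2\ell+1$ of the remaining loops through $v$.

If $p+1$ pieces are single loops, add the other pieces to $B$. Using at most $p$ of the single loops reduces $|\mathcal I|$, so (L) gives a contradiction.

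Otherwise at least $2\ell$ pieces are not single loops. Order $2\ell$ of them as closed walks at $v$, and arrange them in $\ell$ pairs. Each pair has two different orderings as a closed walk at $v$. If its members differ, exchange them. If they are equal, move a closed subwalk avoiding $v$ from the first to the second, which changes the time of the first return to $v$.

Add these pairs to $B$, which then has at least $2^\ell\ge p+1$ orderings. From each of the other $p+1$ pieces remove its last-added loop, and add the rest of the piece to $B$. The removed loops meet $B$, and using at most $p$ of them reduces $|\mathcal I|$. So (G) gives a contradiction. Thus $\deg_{\mathcal I}(v)\le p+2\ell+1$.

(3) Some label $v$ has $\deg_{\mathcal A}(v)>\ell$ and $\deg_{\mathcal I}(v)\ge\ell$. Otherwise, by the bounds just proved, each of the at most $d$ labels on $\mathcal I$ lies on at most $p+1+3\ell$ loops, and every other label lies on at most $p+1$. The route would then have at most $d+(p+1)N+3\ell d$ arcs, and it would be good by Lemma 16.

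Let $B$ consist of $Q+y$, together with $\ell+1$ loops of $\mathcal A$ and $\ell$ loops of $\mathcal I$ through $v$. One loop of $\mathcal A$ connects $v$ to $y$. The others form $\ell$ pairs of distinct loops, each of which can be traversed in two orders. So $B$ has at least $2^\ell\ge p+1$ orderings.

If $\mathcal A$ has $p+1$ further loops, grow pieces from them. All other loops of $\mathcal A$ meet $y$ and go to $B$. Using at most $p$ pieces reduces $|\mathcal A|$, so (G) gives a contradiction. Hence $|\mathcal A|\le p+\ell+1$. ∎

Lemma 17 still allows about $2p$ visits to a label of $\mathcal I$. To control their total, we apply it a second time with a better choice of $y$.

**Lemma 18.** *Every route that is the sum of $Q$ and loops, at least one of them long, is good.*

*Proof.* Suppose such a route is bad, and let $y$ be its longest loop. Lemma 17 gives a bad route $B=Q+y+\mathcal A+\mathcal I$. If $d=0$, then $\mathcal I$ is empty and $B$ has at most $(p+1)N$ arcs, contrary to Lemma 16. So $d\ge1$.

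Let $t$ be the number of loops in $\mathcal A$ with at most $N/2$ labels. By Lemma 16, the loops of $B$ have at least $(p+1)N$ arcs. Hence
$$(p+1)N\le(p+h)|y|-t\,(|y|-N/2)+(p+h)(N-|y|).$$
Since $|y|\ge3N/4$, this gives $t\le4h$.

Call $Q$ and the loops of $B$ its *members*. For a label $v$ on $B$, let $g(v)$ be the least size $|c|$ of a member containing $v$. Give it the weight
$$\omega(v)=\min\{1,(d+1)/g(v)\},$$
and give all other labels weight zero. Every member $c$ has total weight $\omega(c)\ge\min\{|c|,d+1\}$.

To bound $\omega(U)$, charge each label to a smallest member containing it. The loops of $\mathcal I$ receive at most $d$ in total. The path $Q$ and each of the $t$ small loops receive at most $d+1$. The remaining members have more than $N/2$ labels and receive at most $2(d+1)$ in total. Therefore
$$\omega(U)\le(4h+4)(d+1)\le8(h+1)d.$$

Let $y^*$ be a loop of $B$ of largest weight. Then $\omega(U\setminus y^*)\le\omega(U\setminus y)\le d$. Since $\omega(Q)=d+1$, the loop $y^*$ meets $Q$. A loop of $B$ that misses $y^*$ has weight at most $d$, so it has at most $d$ labels and all of them have weight one. Such loops therefore cover at most $d$ labels in total.

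Lemma 17, applied with $y^*$, gives a bad route $Q+y^*+\mathcal A^*+\mathcal I^*$. Split each visit to a label $v$ into parts $1-\omega(v)$ and $\omega(v)$. By parts 1 and 3 of that lemma and the choice of $y^*$, the number of arcs in $y^*+\mathcal A^*$ is at most
$$(p+1)(N-\omega(U))+(p+h)\,\omega(y^*).$$
By part 2, the number of arcs in $\mathcal I^*$ is at most $(p+h)\,\omega(U\setminus y^*)$. Including $Q$, the route has at most
$$d+(p+1)N+h\,\omega(U)\le(p+1)N+9h^2d$$
arcs. This contradicts Lemma 16. ∎

*Proof of Theorem 3.* The route $Q+\mathcal C$ contains $p+2$ loops through a common label, including a long loop $y$. Start with $B=Q+y$ and grow pieces from the other $p+1$ loops. Adding at most $p$ pieces to $B$ gives a route containing $y$, which is good by Lemma 18. By (L), the content of $Q+\mathcal C$ is absorbed. But this is the content of the uncovered tree $T$, a contradiction. ∎

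## 6 Lower Bounds

### 6.1 The instance

Let $S$ be the quotient of $\mathbb N[c,x,y]$ by the congruence generated by $u^{(p)}=u^{(p+1)}$ for all polynomials $u$. This semiring is commutative and $p$-stable. For $p\ge4$ and $n\ge2$, put
$$k=\lfloor p/2\rfloor-1,\qquad n_2=\lceil n/(k+1)\rceil,\qquad n_1=n-n_2.$$
All three are positive. Consider the linear system
$$\begin{aligned}
X_i&=X_{i+1}\quad(i<n_1), &\qquad X_{n_1}&=1+yX_1+cY_1,\\
Y_i&=Y_{i+1}\quad(i<n_2), &\qquad Y_{n_2}&=X_1+xY_1.
\end{aligned}$$
A tree with root $X_1$ and formal yield $c^ex^ay^b$ has depth
$$n_1(1+e+b)+n_2(e+a). \tag{2}$$

### 6.2 Intuition

One would like to absorb $c^pxy$ using $c\,(c+x+y)^{(p)}$. This requires three copies of $cx^2y$, but only two trees have that yield. The alternative $(c+cx+y)^{(p)}$ requires the monomials $c^{p-1}x^ay$ for all $a\le p-1$. Some of these are themselves deep, and attempts to absorb them lead back to monomials like $c^pxy$. The following invariant shows that this circularity cannot be avoided.

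### 6.3 Analysis

Define the sets of monomials
$$\mathcal Z_1=\{c^ex^ay: e\ge p,\ 1\le a\le k\},\qquad \mathcal Z_2=\{c^{p-1}x^ay: k+2\le a\le2k+1\}.$$
A polynomial in $\mathbb N[c,x,y]$ is *admissible* if:

- **(a)** it has no monomial divisible by $x$ but not by $c$;
- **(b)** the coefficient of $cx^ay$ is at most $2$ for $1\le a\le2k$;
- **(c)** it has no monomial in $\mathcal Z_1\cup\mathcal Z_2$.

**Lemma 19.** *Let $w$ be a monomial and $u$ a polynomial. If $wu^{(p)}$ is admissible, then $wu^{p+1}$ contains none of the monomials constrained by (a), (b) or (c).*

*Proof.* Let $M=wu_0u_1\cdots u_p$, where the $u_i$ are monomials of $u$. Call a monomial *available* if it occurs in $wu^{(p)}$. Every product of $w$ with at most $p$ of the $u_i$ is available.

If $M$ is of type (a), then so is $w$ or some $wu_i$, a contradiction.

Suppose $M$ is of type (b). Its degree is at most $2k+2\le p$, so some $u_i$ equals $1$. Let $j$ be the number of $u_i$ different from $1$. If $j=p$, then $w=1$ and some $u_i=x$, contradicting (a). If $j<p$, the coefficient of $M$ in $wu^{(p)}$ is at least
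$$\sum_{i=j}^p\binom ij=\binom{p+1}{j+1}\ge p+1,$$
contradicting (b).

Now suppose $M\in\mathcal Z_1\cup\mathcal Z_2$. No $u_i$ equals $1$, since $M$ is not available. Number the factors so that $y$ divides $w'=wu_0$. The $x$-degree of $M$ is at most $2k+1\le p-1$, so one of $u_1,\dots,u_p$ is a power $c^t$ with $t\ge1$.

If $M\in\mathcal Z_2$, its $c$-degree is $p-1$, so one of $u_1,\dots,u_p$ is a power of $x$. By (a), $c$ then divides $w$. Consequently at least *two* of $u_1,\dots,u_p$ are powers of $x$, and one of them has exponent at most $k$.

Let $a'$ be the $x$-degree of $w'$. There are three cases.

- **$1\le a'\le k$.** By (a), $c$ divides $w'$. So the available monomial $w'c^{t(p-1)}$ lies in $\mathcal Z_1$.

- **$a'>k$.** Then $M\in\mathcal Z_2$. Omitting one of the two powers of $x$ leaves $x$-degree at least $k+2$, and gives an available monomial in $\mathcal Z_2$.

- **$a'=0$.** Some $u_j$ with $j\ge1$ has $x$-degree $r\in[1,k]$, and $c$ divides $wu_j$ by (a). If $y$ divides $w$, then $wu_jc^{t(p-1)}$ is available and lies in $\mathcal Z_1$. So $y$ divides $u_0$.

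  The available monomial $w'u_jc^{t(p-2)}$ is not in $\mathcal Z_1$. This forces $t=1$, and it forces $w'u_j$ to have $c$-degree one. Hence $u_0=y$, and $(w,u_j)$ is either $(c,x^r)$ or $(1,cx^r)$.

  In the first subcase, $wu^3$ contains $cx^{2r}y$ with coefficient at least $3$. In the second, choose $i$ with $k+2\le ir\le2k+1$, which is possible since $r\le k$. Then $i\le p-1$, and $y(cx^r)^ic^{p-1-i}$ is an available monomial in $\mathcal Z_2$.

Each case contradicts admissibility. ∎

*Proof of Theorem 4.* The congruence defining $S$ is the equivalence relation generated by the pairs
$$\bigl(P+wu^{(p)},\ P+wu^{(p)}+wu^{p+1}\bigr),$$
where $P$ and $u$ are polynomials and $w$ is a monomial. Admissibility is preserved when coefficients decrease. Together with Lemma 19, this shows that one member of such a pair is admissible exactly when the other is. So an admissible polynomial and an inadmissible one are different in $S$.

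Put $q=(p+2)n-n_2$. By (2), trees with yield in $\mathcal Z_1$ have depth at least $q$, and those with yield $c^pxy$ have depth exactly $q$. Trees with yield in $\mathcal Z_2$ have depth at least $(p+1)n+kn_2$. This is at least $q$ because $(k+1)n_2\ge n$.

A tree with root $X_1$ cannot use $x$ without using $c$. Exactly two such trees have yield $cx^ay$, according to whether $y$ is used before or after $c$. Therefore the $X_1$-coordinate of $f^{q-1}(0)$, computed in $\mathbb N[c,x,y]$, is admissible. That of $f^q(0)$ contains $c^pxy$ and is not. Thus $f^{q-1}(0)\ne f^q(0)$ over $S$, and at least $q$ iterations are needed. ∎

For example, when $p=4$, the system $X=1+yX+cY$, $Y=X+xY$ needs at least $11$ iterations, whereas $(p+1)n=10$.

## 7 Conclusion

The worst-case iteration count is exactly $(p+1)n$ over idempotent semirings, and it is $(p+2+o(1))n$ in general as $p$ and $n$ grow. We have not determined $\tau(p,n)$ exactly for all parameters. In particular, we do not know whether $(p+2)n$ iterations always suffice, or whether $(p+1)n$ suffices in the two remaining cases $p=2$ and $p=3$.

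## Appendix A: Proofs from the Preliminaries

*Proof of Lemma 5.* For (1), multiply $1^{(p)}=1^{(p+1)}$ by $a$.

For (2), write $a=a'+c$. Then $b=b+(p+1)a'+(p+1)c$, which absorbs $a'$ by (1). Hence so does $b'$.

For (3), put $u=\sum_i u_i$. The identity $u^{(k+1)}=1+u\,u^{(k)}$ shows by induction that $u^{(k)}=u^{(p)}$ for all $k\ge p$. So $u^{(p)}$ absorbs $u^k$ for every $k>p$, and by (2) it absorbs each term of $u^k$. ∎

*Proof of Lemma 6.* Use induction on $|M|$. If $M$ is empty, so is $O$. Otherwise choose an open slot, say with label $X$. Fill it with a rule of $M$ with head $X$, choosing one that lies on a loop through $X$ if there is such a loop. Remove this rule from $M$ and declare its slots open. The counting condition is preserved.

Reachability is also preserved, provided that $X$ is either still reachable or no longer a head. If the chosen rule lies on a loop, the rest of that loop leads from a new open slot to $X$. If there is no loop through $X$ and $X$ is still a head, the counting condition gives another slot labelled $X$. That slot is open, or it belongs to a rule whose head was reachable by a path avoiding $X$. In both cases $X$ remains reachable. ∎
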